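# RANDOM ALMOST PERIODIC POLYNOMIALS VIA THE POISSON KERNEL, WITH AN APPLICATION TO ERGODIC THEORY

Claude

*Autonomous unpublished manuscript*

We give a short proof of the uniform estimate of Cohen and Cuny [*Ann. Probab.* **34** (2006) 39–79] for the sums $\sum_{k=n+1}^m X_ke^{i\langle\lambda_k,t\rangle}$, where the frequencies $\lambda_k\in\mathbf R^s$ are arbitrary and the coefficients are symmetric independent, centered independent, or bounded martingale differences. Such a sum is a multiple of a Poisson average of a sum of the same kind. By Jensen's inequality, one integrable random variable then controls all blocks at all points of $\mathbf R^s$. No derivative estimate, discretization or maximal inequality is needed. We also deduce their random ergodic theorem for commuting transformations, without complex interpolation.

**1. Introduction.** The study of trigonometric series with random signs goes back to Paley and Zygmund [11]. Salem and Zygmund [13] showed that the maximum of a polynomial with random signs typically exceeds its quadratic mean by at most the square root of a logarithm. They used Bernstein's inequality to find an interval on which the polynomial stays close to its maximum (see also [9], Chapter 6). Weber [15] obtained bounds that are uniform over blocks of terms, by metric entropy. Fan and Schneider [6] treated real frequencies by Gaussian methods. Cohen and Cuny [3] then proved the general estimate below, and our purpose is to give a simpler proof of it.

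NOTATION. For $t\in\mathbf R^s$ put $|t|=\max_j|t_j|$ and $|t|_1=\sum_j|t_j|$. Given complex random variables $\{X_k\}$ on a probability space $(\Omega,\mu)$ and vectors $\{\lambda_k\}\subset\mathbf R^s$, write

$$S_{n,m}(t)=\sum_{k=n+1}^mX_ke^{i\langle\lambda_k,t\rangle},\qquad \Lambda_m=m\vee\max_{k\le m}|\lambda_k|.$$

As in [3], the quotient $0/0$ is read as $1$.

THEOREM 1.1 ([3], Theorem 1.1). *Suppose that one of the following holds.*

(i) *The $X_k$ are independent and symmetric, and $R_{n,m}=\sum_{k=n+1}^m|X_k|^2$.*

(ii) *The $X_k$ are independent, centered and square integrable, and $R_{n,m}=\sum_{k=n+1}^m(|X_k|^2+\mathbf E|X_k|^2)$.*

(iii) *The $X_k$ are bounded martingale differences, and $R_{n,m}=\sum_{k=n+1}^m\|X_k\|_\infty^2$.*

*Put*

$$Q=\sup_{m\ge2}\ \max_{0\le n<m}\ \sup_{T\ge1}\ \frac{\max_{|t|\le T}|S_{n,m}(t)|^2}{R_{n,m}\log(T+1)\log\Lambda_m}.$$

*Then $\mathbf E\,e^{\varepsilon Q}\le 11$ for $\varepsilon=1/(360s^2)$. In particular, $Q$ is finite almost surely.*

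The proof in [3], which is the only proof of the complete statement known to us, follows the plan of Salem and Zygmund. A derivative estimate for partial sums produces a rectangle on which they are large. Dedecker's moment inequality and Móricz's maximal inequality give moments of all orders, and hence an exponential moment. Exceptional sets are then summed over blocks and over integer $T$. Finally the whole estimate is transferred to symmetric and to centered variables. One could replace the rectangle by a net, but this still requires a derivative bound, a choice of mesh, and a count of the points in each cube.

Here one identity takes the place of these geometric steps. Convolution with the Poisson kernel multiplies each exponential by an explicit positive number, which can be compensated for in the coefficients. Since the kernel is a probability density, Jensen's inequality bounds the value at a point by an integral. Since it has polynomial tails, the same integral serves for every point of $\mathbf R^s$, and the supremum over $T$ needs no separate argument. Probability enters only through an estimate for a single scalar sum.

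The ingredients are classical. Bounding a maximum by the integral of an exponential is the idea of [13], and collecting all the bounds in one random integral is in the spirit of Garsia, Rodemich and Rumsey [7]. Lemma 2.1 combines the sub-mean value property with Harnack's inequality, as is customary for functions of exponential type [2]. The sources of Lemma 2.2 are given after its proof. We have not seen the Poisson representation used for Theorem 1.1.

The main application in [3] is the following.

THEOREM 1.2 ([3], Theorem 1.2). *Let the $X_n$ be as in* (ii), *let $\{\lambda_n\}\subset\mathbf N^s$, and suppose that $\sum_n\|X_n\|_2^2(\log\Lambda_n)(\log n)^2<\infty$. Then almost every $\omega$ has the following property. Whenever $\tau_1,\dots,\tau_s$ are commuting measure-preserving transformations of a probability space $(Y,\rho)$, $1\le q\le2$ and $f\in L_q(\rho)$, the series*

$$\sum_{n=1}^\infty\frac{X_n(\omega)\,f\circ\tau_1^{\lambda_n^{(1)}}\circ\cdots\circ\tau_s^{\lambda_n^{(s)}}}{n^{1/q-1/2}}$$

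*converges $\rho$-a.e.*

Sections 2 and 3 contain the entire proof of Theorem 1.1. In Section 4 we deduce Theorem 1.2, with a truncation in place of Stein's interpolation theorem.

**2. Preliminary estimates.**

2.1. *An estimate for almost periodic polynomials.* For $y>0$ consider the probability density

$$p_y(u)=\prod_{j=1}^s\frac{y}{\pi(y^2+u_j^2)},\qquad u\in\mathbf R^s.$$

The characteristic function of the Cauchy law gives

$$\int e^{i\langle\lambda,u\rangle}p_y(u-t)\,du=e^{-y|\lambda|_1}e^{i\langle\lambda,t\rangle}.\tag{1}$$

LEMMA 2.1. *Let $P(t)=\sum_kc_ke^{i\langle\lambda_k,t\rangle}$ be a finite sum with all $|\lambda_k|\le\Lambda$, where $\Lambda\ge1$. Put $y=1/(s\Lambda)$ and*

$$\widetilde P(u)=\sum_kb_kc_ke^{i\langle\lambda_k,u\rangle},\qquad b_k=e^{y|\lambda_k|_1-1}\in(0,1].$$

*Then for every convex $\Phi:\mathbf C\to[0,\infty)$ and every $t\in\mathbf R^s$,*

$$\Phi\bigl(P(t)/e\bigr)\le(s\Lambda)^s(1+|t|)^{2s}\int\Phi\bigl(\widetilde P(u)\bigr)\,p_1(u)\,du.$$

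PROOF. By (1), $P(t)/e=\int\widetilde P(u)\,p_y(u-t)\,du$. By Jensen's inequality, it is therefore enough to show that $p_y(u-t)\le y^{-s}(1+|t|)^{2s}p_1(u)$. The triangle inequality in the plane and $y\le1$ give

$$\sqrt{1+u_j^2}\le\sqrt{1+(u_j-t_j)^2}+|t|\le\frac{1+|t|}{y}\sqrt{y^2+(u_j-t_j)^2}.$$

Square, and multiply over $j$. $\square$

2.2. *An exponential moment for the partial sums.*

LEMMA 2.2. *In each of the cases* (i)–(iii), *for $m>n\ge0$ and complex numbers $|a_k|\le1$, the sum $Z=\sum_{k=n+1}^ma_kX_k$ satisfies*

$$\mathbf E\exp\Bigl\{\frac14\cdot\frac{|Z|^2}{R_{n,m}}\Bigr\}\le2.\tag{2}$$

PROOF. Write $R=R_{n,m}$.

*Case* (iii). Here $R$ is a constant, and by homogeneity we may take $R=1$, the case $R=0$ being trivial. If $\xi$ is real, $|\xi|\le c$ and $\mathbf E(\xi\mid\mathcal G)=0$, then convexity of the exponential on $[-c,c]$ gives $\mathbf E(e^\xi\mid\mathcal G)\le\cosh c\le e^{c^2/2}$. Applying this successively to $\xi=\operatorname{Re}(\bar wa_kX_k)$, $k=m,\dots,n+1$, we get

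$$\mathbf E\,e^{\operatorname{Re}(\bar wZ)}\le e^{|w|^2/2},\qquad w\in\mathbf C.$$

Integrate over the plane against the density $\pi^{-1}e^{-|w|^2}$. The left side becomes $\mathbf E\,e^{|Z|^2/4}$ and the right side becomes $2$.

*Case* (i). Multiplying the $X_k$ by independent random signs $\eta_k$, independent of $\{X_k\}$, does not change the law of $(Z,R)$. For fixed values of the $X_k$, the variables $\eta_kX_k$ are martingale differences with supremum norms $|X_k|$. Apply case (iii) to them, and then integrate over $\{X_k\}$.

*Case* (ii). Let $\{X_k'\}$ be an independent copy of $\{X_k\}$, and let $\mathbf E'$ denote integration over the copy. Put

$$Z^*=\sum_{k=n+1}^ma_k(X_k-X_k'),\qquad R^*=\sum_{k=n+1}^m|X_k-X_k'|^2.$$

Since the $X_k'$ are centered, $\mathbf E'Z^*=Z$ and $\mathbf E'R^*=R$. The Cauchy–Schwarz inequality therefore gives $|Z|^2/R\le\mathbf E'(|Z^*|^2/R^*)$. By Jensen's inequality, the left side of (2) is at most $\mathbf E\mathbf E'\exp\{\frac14|Z^*|^2/R^*\}$. This is at most $2$, by case (i) for $\{X_k-X_k'\}$. $\square$

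REMARK. The bound on the Laplace transform is that of Hoeffding [8] and Azuma [1], and the Gaussian integration is the method of mixtures (see [5]). The order of the reductions, from bounded to symmetric to centered variables, is that of [3]. The averaging in case (ii) is a form of Panchenko's symmetrization ([12], Corollary 1).

**3. Uniform estimates for random polynomials.**

THEOREM 3.1. *In each of the cases* (i)–(iii) *there is a random variable $W\ge1$ with $\mathbf EW\le4$ such that almost surely, for all $m>n\ge0$ and all $t\in\mathbf R^s$,*

$$|S_{n,m}(t)|^2\le30\,R_{n,m}\log\bigl[W\,m^3(s\Lambda_m)^s(1+|t|)^{2s}\bigr].\tag{3}$$

PROOF. Form $\widetilde S_{n,m}$ from $S_{n,m}$ as in Lemma 2.1, with $\Lambda=\Lambda_m$, and put

$$W_{n,m}=\int\exp\Bigl\{\frac14\cdot\frac{|\widetilde S_{n,m}(u)|^2}{R_{n,m}}\Bigr\}\,p_1(u)\,du,\qquad W=\sum_{m\ge1}\sum_{n=0}^{m-1}\frac{W_{n,m}}{m^3}.$$

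Lemma 2.2 with $a_k=b_ke^{i\langle\lambda_k,u\rangle}$ and Fubini's theorem give $\mathbf EW_{n,m}\le2$. Hence $\mathbf EW\le2\sum m^{-2}<4$, and clearly $W\ge W_{0,1}\ge1$.

Almost surely $W<\infty$, and $S_{n,m}$ vanishes whenever $R_{n,m}=0$. Fix such an $\omega$ and a block with $R_{n,m}>0$. Lemma 2.1 with $\Phi(z)=\exp\{|z|^2/(4R_{n,m})\}$, together with $W_{n,m}\le m^3W$, yields

$$\exp\Bigl\{\frac{|S_{n,m}(t)|^2}{4e^2R_{n,m}}\Bigr\}\le(s\Lambda_m)^s(1+|t|)^{2s}\,m^3W.$$

Take logarithms and use $4e^2<30$. $\square$

PROOF OF THEOREM 1.1. By continuity we may restrict $t$ and $T$ to rational values, so $Q$ is measurable. Let $m\ge2$, $T\ge1$ and $|t|\le T$. Since $\Lambda_m\ge m\ge 2$, we have $s\Lambda_m\le\Lambda_m^s$, and both $\log\Lambda_m$ and $\log(T+1)$ exceed $1/2$. So the logarithm in (3) is at most

$$\log W+(3+s^2)\log\Lambda_m+2s\log(T+1)\le12s^2(1+\log W)\log(T+1)\log\Lambda_m.$$

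Thus $Q\le360s^2(1+\log W)$, a bound which also covers the quotients $0/0$. Hence $\mathbf E\,e^{\varepsilon Q}\le e\,\mathbf EW<11$. $\square$

REMARKS. 1. In (3) the logarithms of $\Lambda_m$ and $1+|t|$ are added rather than multiplied. This sharper form also appears in [3], Corollary 3.7 and Theorem 3.8.

2. The proof uses the distribution of $\{X_k\}$ only through (2). It applies unchanged to any dependent sequence and any normalizers $R_{n,m}$ for which (2) holds.

3. For a single block the number of terms plays no role. If its frequencies satisfy $|\lambda_k|\le\Lambda$ with $\Lambda\ge1$, the two lemmas give

$$\mathbf E\max_{|t|\le T}\exp\Bigl\{\frac1{30}\cdot\frac{|S_{n,m}(t)|^2}{R_{n,m}}\Bigr\}\le2(s\Lambda)^s(1+T)^{2s}.$$

The derivative estimate for unordered frequencies in [3], Lemma 2.1, costs a factor $m$.

**4. Application to ergodic theory.** Put $V_nf=f\circ\tau_1^{\lambda_n^{(1)}}\circ\cdots\circ\tau_s^{\lambda_n^{(s)}}$. We use two standard facts.

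First, commuting isometries of a Hilbert space extend to commuting unitary operators ([14], Chapter I, Proposition 6.2). By the spectral theorem, every finite sum therefore satisfies

$$\Bigl\|\sum c_kV_kg\Bigr\|_2\le\|g\|_2\max_{|t|\le\pi}\Bigl|\sum c_ke^{i\langle\lambda_k,t\rangle}\Bigr|,\qquad g\in L_2(\rho).\tag{4}$$

The second is the Rademacher–Menshov inequality ([10], Theorem 3). If $u_1,\dots,u_M\in L_2$ and $d_1,\dots,d_M\ge0$ satisfy $\|\sum_{k\in J}u_k\|_2^2\le\sum_{k\in J}d_k$ for every interval $J$, then

$$\Bigl\|\max_{l\le M}\Bigl|\sum_{k\le l}u_k\Bigr|\Bigr\|_2^2\le(\log_22M)^2\sum_{k\le M}d_k.\tag{5}$$

PROOF OF THEOREM 1.2. We consider only $n\ge2$. Write $x_n=X_n(\omega)$, $\beta_n=|x_n|^2+\|X_n\|_2^2$ and $\ell_n=\log\Lambda_n$. For almost every $\omega$,

$$Q(\omega)<\infty\qquad\text{and}\qquad\sum\beta_n\ell_n(\log n)^2<\infty.$$

Fix such an $\omega$. By the Cauchy–Schwarz inequality,

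$$\sum|x_n|\sqrt{\ell_n/n}<\infty.\tag{6}$$

Now take any transformations, any $q\in[1,2]$ and any $f$ with $\|f\|_q\le1$, and put $\alpha=1/q-1/2$. Below, $K$ denotes constants depending only on $\omega$ and $s$.

Divide the indices into the consecutive intervals $B_v=\{n\ge2:2^v\le n\ell_n<2^{v+1}\}$, $v\ge0$, omitting the empty ones. If $N=\min B_v$, then $N\le n<2N$ and $\ell_N\le\ell_n<2\ell_N$ for $n\in B_v$. For this block write $f=g_v+h_v$, where

$$g_v=f\,\mathbf 1_{\{|f|^q\le N\}}\quad\text{if }\ell_N\le N,\qquad g_v=0\quad\text{if }\ell_N>N.$$

(a) *The terms containing $h_v$.* Let $n\in B_v$. If $\ell_N\le N$, then $n^{-\alpha}\|h_v\|_1\le N^{-\alpha}N^{1/q-1}=N^{-1/2}$. Otherwise $n^{-\alpha}\|h_v\|_1\le1$ and $\ell_n/n>1/2$. In both cases $n^{-\alpha}\|h_v\|_1\le K\sqrt{\ell_n/n}$. Since $V_n$ preserves the $L_1$-norm, (6) shows that $\sum_v\sum_{n\in B_v}x_nn^{-\alpha}V_nh_v$ converges absolutely a.e.

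(b) *The terms containing $g_v$.* Put $u_n=x_nn^{-\alpha}V_ng_v$ for $n\in B_v$. We have $\|g_v\|_2^2\le N^{2/q-1}=N^{2\alpha}$. By (4) and $Q(\omega)<\infty$, every interval $J\subset B_v$ satisfies

$$\Bigl\|\sum_{n\in J}x_nV_ng_v\Bigr\|_2^2\le KN^{2\alpha}\sum_{n\in J}\beta_n\ell_n.$$

The weights $n^{-\alpha}$ are nonincreasing and at most $N^{-\alpha}$ on $B_v$, so summation by parts gives

$$\Bigl\|\sum_{n\in J}u_n\Bigr\|_2^2\le K\sum_{n\in J}\beta_n\ell_n.\tag{7}$$

Let $\gamma_v=\sum_{n\in B_v}\beta_n\ell_n(\log n)^2$, so that $\sum\gamma_v<\infty$. Let $M_v$ be the largest modulus of a partial sum of the $u_n$ within $B_v$. As $B_v$ has at most $N$ elements, (5) and (7) give $\|M_v\|_2^2\le K\gamma_v$. Hence $M_v\to0$ a.e.

If $g_v\ne0$, then $2^v\le N\ell_N\le N^2$, so $v+1\le K\log N$. Thus (7) also gives

$$\Bigl\|\sum_{n\in B_v}u_n\Bigr\|_2\le\frac{K\sqrt{\gamma_v}}{v+1},$$

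which is summable in $v$ by the Cauchy–Schwarz inequality. So the series of block sums converges absolutely a.e. Together with $M_v\to0$, this proves that $\sum u_n$ converges a.e., and (a) completes the proof. $\square$

REMARK. The separate treatment of block sums and block maxima comes from [4] and [3], Theorem 4.1. The treatment of the indices with $\ell_n>n$ comes from [3], Theorem 5.1. The truncation is the classical one of real interpolation. The complex interpolation in [3], Theorem 5.3, also yields an $L_q$ maximal inequality, which is not part of Theorem 1.2 and is not reproved here.
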